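# A short proof that random digraphs have optimal Hamilton cycle packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber and Mond proved that for $p\ge \log^{15}n/n$ the random digraph $D_{n,p}$ typically has as many arc-disjoint Hamilton cycles as its minimum semidegree. We give a short proof, valid for $p\ge\log^{12}n/n$. It needs no rotations and no online sprinkling. The cycles of each 1-factor are merged by explicit switchings, and a first-moment argument selects disjoint switchings for all the 1-factors.

## 1. Introduction

In $D_{n,p}$, each ordered pair of distinct vertices is an arc independently with probability $p$. For a digraph $D$, let $\psi(D)$ be the maximum number of arc-disjoint Hamilton cycles, and let $\delta^\pm(D)$ be the minimum of all in- and out-degrees. Clearly $\psi(D)\le\delta^\pm(D)$. We write *whp* for "with probability tending to 1". Logarithms are natural.

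**Previous results.** Frieze [9] proved that $\psi(D_{n,p})=\delta^\pm(D_{n,p})$ whp near the Hamiltonicity threshold, where $\delta^\pm$ is bounded. Ferber, Kronenberg and Long [3] obtained $\psi=(1-o(1))np$ for $np\gg\log^4n$, and Ferber and Long [5] extended this to $np\gg\log^3 n$. Ferber and Mond [6] proved exact equality for $np\ge\log^{15}n$. As far as I know, theirs is the only previous proof, and theirs is the best previous exponent. We prove the following.

**Theorem 1.** *If $\log^{12}n/n\le p\le1$, then whp $\psi(D_{n,p})=\delta^\pm(D_{n,p})$.*

We keep the opening strategy of [6], which builds on [4]. Set aside a few random edges, find disjoint perfect matchings in a random bipartite graph, and relabel one side at random to obtain 1-factors with few cycles. Also from [6] are the early exposure of the edges at a vertex of minimum degree, and the choice of a random vertex in each cycle. No lemma of [6] is assumed.

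**What is new.** Most of [6] is spent turning the 1-factors into Hamilton cycles. We replace all three main parts of that argument.

1. One explicit switching inserts a cycle into the longest cycle (Lemma 7). This replaces the rotation procedures and the analysis of their endpoint sets [6, §4 and Appendix A].
2. Disjoint switchings are found by sampling and discarding conflicts (Section 5). This replaces online sprinkling and the tracking of how often each pair is exposed [6, §5].
3. A short count shows that no vertex lies on many short cycles (Lemma 5). This replaces the third-moment calculation [6, Appendix B], and improves its conclusion from about $(np)^{1/3}\log n$ to $O(\log n\log (np))$.

The switching is related to the absorbers of [7] and the ladders of [13]. Here the connecting paths come for free, because they are pieces of the longest cycle. The sampling argument is the classical alteration method for packing copies of a graph [1]. We also shorten the construction of the 1-factors and prove directly the degree gap that [6] quotes from [2].

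Sections 2–5 treat $p\le1-\varepsilon$ for every fixed $\varepsilon>0$. At $p=1$ the statement is Tillson's theorem [15] on decomposing the complete digraph. For $p$ close to 1 we use a decomposition theorem of Kühn and Osthus (Section 6). Ferber and Mond appeal to the same work for all $p$ above a small constant.

**Tools.** We use three standard facts.

- *Bernstein's inequality.* If $\xi$ is a sum of independent indicators with variance at most $V$, then $\mathbb P(|\xi-\mathbb E\xi|\ge t)\le2\exp\big(-t^2/(2V+2t/3)\big)$.
- *Hoeffding's inequality* [10]. If $\xi$ is the size of the intersection of a fixed set with a uniformly random $m$-subset of a finite set, then $\mathbb P(\xi\ge\mathbb E\xi+t)\le e^{-2t^2/m}$.
- *The Gale–Ryser criterion*, combined with König's theorem (see [14]). A bipartite graph with two parts of size $n$ has $k$ edge-disjoint perfect matchings if and only if, for all sets $A,A'$ in opposite parts,
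$$e(A,A')\ge k(|A|+|A'|-n).\tag{1}$$

Since $(n-|A|)(n-|A'|)\ge0$, inequality (1) holds whenever $e(A,A')\ge k|A||A'|/n$.

## 2. Disjoint 1-factors

Write $L=\log n$ and $d=np$. Until Section 6, fix $\varepsilon>0$ and assume that $L^{12}\le d\le(1-\varepsilon)n$ and that $n$ is large. Implicit constants may depend on $\varepsilon$. Put
$$\gamma=\Big\lceil\frac{\sqrt{d/L}}{\log d}\Big\rceil,\qquad h=\lceil\log^2d\rceil,\qquad q=\frac{\gamma}{4hn}.$$
Define $p_0$ by $1-p=(1-p_0)(1-q)^h$. Then $d-\gamma/4\le np_0\le d$.

Let $B_0,R_1,\dots,R_h$ be independent random bipartite graphs with the same parts $X,Y$ of size $n$, and with edge probabilities $p_0,q,\dots,q$. Their union $B$ has edge probability $p$. Let $\pi:Y\to X$ be an independent uniformly random bijection. Replacing each edge $xy$ of $B$ by the arc $(x,\pi(y))$ gives a digraph $G$ on $X$, possibly with loops. Deleting the loops gives a digraph $D$ distributed as $D_{n,p}$.

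**Lemma 2.** *Let $(H,\theta)$ be $(B_0,p_0)$ or $(B,p)$. Whp the following hold, where $A,A'$ range over all sets in opposite parts.*

- (a) *All degrees of $H$ are within $3\sqrt{dL}$ of $n\theta$, and some degree is at most $n\theta-28\sqrt d$.*
- (b) $\big|e_H(A,A')-\theta|A||A'|\big|\le3n\sqrt d$.
- (c) *If $|A'|\le|A|$, then $e_H(A,A')\le2p|A||A'|+8L|A|$.*

*Proof.* The degrees in $X$ are independent. By the central limit theorem, each is at most $n\theta-28\sqrt d$ with probability bounded away from zero. This gives the second part of (a).

The rest is Bernstein's inequality and a union bound. The failure probability is at most $n^{-4}$ for each vertex in (a), and at most $2e^{-2n}$ for each of the $4^n$ pairs in (b). In (c) it is at most $2n^{-3a}$ for each of the at most $2(n+1)^{2a}$ pairs with $|A|=a\ge1$. ∎

**Lemma 3.** *Whp $B_0$ has a vertex $w$ whose degree is smaller than every other degree by at least $\gamma$.*

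*Proof.* Let $\mathcal H$ be the set of bipartite graphs on $X\cup Y$ that have such a vertex and have minimum degree at least $np_0-4\sqrt{dL}$. Form $B^-$ from $B_0$ by picking a vertex of minimum degree and deleting $g=\gamma+1$ uniformly random edges at it. By Lemma 2(a), whp this is possible and $B^-\in\mathcal H$.

Let $H\in\mathcal H$ have minimum degree $a$. If $B^-=H$, then $B_0$ is $H$ with $g$ edges added at its unique vertex of degree $a$. Hence
$$\frac{\mathbb P(B^-=H)}{\mathbb P(B_0=H)}\le\frac{\binom{n-a}{g}}{\binom{a+g}{g}}\Big(\frac{p_0}{1-p_0}\Big)^g\le\Big(1+\frac{np_0-a}{a(1-p_0)}\Big)^g\le e^{O(g\sqrt{L/d})}=1+o(1).$$
Summing over $H\in\mathcal H$ gives $\mathbb P(B_0\in\mathcal H)\ge1-o(1)$. ∎

Interchanging $X$ and $Y$ and inverting $\pi$ reverses $D$, up to isomorphism. This changes neither $\psi$ nor $\delta^\pm$, so we may assume $w\in X$. Let $B^*$ be $B_0$ together with all edges of $B$ at $w$, and let $k=\deg_B(w)$.

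**Lemma 4.** *Whp $k\le d$ and $B^*$ has $k$ edge-disjoint perfect matchings.*

*Proof.* The number of edges added at $w$ is dominated by $\mathrm{Bin}(hn,q)$, which has mean $\gamma/4$. So whp it is at most $\gamma/2$. Then every vertex other than $w$ has degree at least $k+\gamma/2$ in $B^*$, and Lemma 2(a) gives
$$2d/3\le k\le np_0-27\sqrt d.$$

We check (1) in $B^*$, naming the sets so that $|A|\le|A'|$. If $|A|\ge n/3$, then Lemma 2(b) gives
$$e(A,A')\ge(np_0-27\sqrt d)|A||A'|/n\ge k|A||A'|/n.$$

Suppose $|A|<n/3$, and let $Z$ be the complement of $A'$ in its part. We need $e(A,A')\ge k|A|-k|Z|$. This is clear if $|Z|\ge|A|$ or $Z=\emptyset$. Otherwise $|A|\ge2$, so the degrees in $A$ sum to at least $k|A|+\gamma|A|/4$. It remains to note that, by Lemma 2(c),
$$e(A,Z)\le2p|A||Z|+8L|A|\le k|Z|+\gamma|A|/4.\qquad∎$$

Choose such matchings $M_1,\dots,M_k$ by a rule depending only on $B^*$, and regard them as bijections $X\to Y$. Given $B_0,R_1,\dots,R_h$, each $F_i=\pi\circ M_i$ is a uniformly random permutation of $X$. We identify $F_i$ with its set of arcs $(x,F_i(x))$. Thus $F_1,\dots,F_k$ are arc-disjoint 1-factors of $G$, where a loop counts as a cycle of length one.

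## 3. The cycles of the 1-factors

In this section we fix $B_0,R_1,\dots,R_h$ satisfying the conclusions of Lemmas 2–4, so only $\pi$ is random. Let $C_i(v)$ be the cycle of $F_i$ through $v$.

**Lemma 5.** *Whp every $v\in X$ satisfies $\sum_{i=1}^k1/|C_i(v)|\le3L\log d$.*

*Proof.* Let $b=\lceil L\rceil$. Fix $v$ and an integer $a\ge1$, and call an index $i$ *short* if $|C_i(v)|\le a$. We claim that
$$\mathbb P(\text{at least }2ab\text{ indices are short})\le(2/b)^b=n^{-\omega(1)}.\tag{2}$$
We may assume $2ab\le k\le n$. Call a sequence $(i_1,\dots,i_b)$ *fresh* if all its terms are short and
$$F_{i_j}(v)\notin C_{i_1}(v)\cup\dots\cup C_{i_{j-1}}(v)\quad\text{for every }j.$$
The vertices $F_1(v),\dots,F_k(v)$ are distinct, so the displayed condition excludes at most $ab$ choices for each term. Hence, if $2ab$ indices are short, there are at least $(ab)^b$ fresh sequences.

Now fix a sequence and trace its cycles in order, revealing values of $\pi$ only when needed. Allow at most $a$ new values per cycle, and stop if these do not close it. Consider the turn of $i=i_j$. All values revealed so far lie in the earlier cycles. So if $F_i(v)=\pi(M_i(v))$ is already known, the sequence is not fresh, and we stop.

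Otherwise $v$ lies on a maximal path of known arcs of $F_i$, possibly a single vertex. Repeatedly reveal the image of the last vertex of the current maximal path. This image is uniform among at least $n-ab\ge n/2$ unused values. Only one of them, the first vertex of the path, closes the cycle. So the cycle closes within $a$ steps with conditional probability at most $2a/n$.

The expected number of fresh sequences is therefore at most $k^b(2a/n)^b\le(2a)^b$, and Markov's inequality gives (2).

By a union bound, whp the event in (2) occurs for no $v$ and no $a\le n$. Then the $j$th shortest of the cycles $C_i(v)$ has length greater than $j/(2b)$. The sum in the lemma is thus at most $2b(1+\log k)\le3L\log d$. ∎

We now fix the remaining parameters. Let $\ell$ be the least odd integer with $\ell\ge5L/\log d$, and put
$$m=\Big\lfloor\frac{n}{10\ell L^2}\Big\rfloor,\qquad K=L\log^3d,\qquad\lambda=mq.$$
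They satisfy
$$p\ell=O(1),\qquad3dL\le Km,\qquad\lambda^\ell\ge n,\qquad\ell K=o(\lambda).\tag{3}$$
Indeed, $m=\Theta(n\log d/L^3)$, and $p\le(\log d/L)^3$ because $x/\log^3x$ is increasing for large $x$. This gives the first two relations. Next, $\lambda=\Theta\big(\sqrt d/(L^{7/2}\log^2d)\big)$ and $L\le d^{1/12}$. So $\lambda\ge d^{1/5}$ and $\ell K/\lambda=O(d^{-1/24}\log^4d)$, which gives the last two.

A *block* of $F_i$ is a set $\{F_i(x),F_i^2(x),\dots,F_i^m(x)\}$ with $|C_i(x)|>m$. Let $\beta=p+n^{-1/3}$.

**Lemma 6.** *Whp the following hold for every $i$.*

- (a) *$F_i$ has at most $3L$ cycles.*
- (b) *For every block $I$ of $F_i$ and every $v\in X$, at most $\beta m$ vertices $u\in I$ have $(u,v)\in G$, and at most $\beta m$ have $(v,F_i(u))\in G$.*

*Proof.* (a) The identity $\sum_{\sigma\in S_n}z^{\mathrm{cyc}(\sigma)}=z(z+1)\cdots(z+n-1)$ gives $\mathbb E\,2^{\mathrm{cyc}(F_i)}=n+1$. So (a) fails for some $i$ with probability at most $n(n+1)2^{-3L}=o(1)$.

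(b) The two conditions say that $u\in N_B(\pi^{-1}(v))$ and that $u\in M_i^{-1}(N_B(v))$. For each $i$, these sets belong to a list of $2n$ sets that does not depend on $\pi$. Each has size at most $d+3\sqrt{dL}$.

Given $|C_i(x)|>m$, the block following $x$ is a uniformly random $m$-subset of $X\setminus\{x\}$. By Hoeffding's inequality, it meets a given set of the list in more than $\beta m$ vertices with probability at most $\exp(-mn^{-2/3}/2)=n^{-\omega(1)}$. Take a union bound over $i$, $x$ and the list. ∎

## 4. Patches

Each of the $k$ arcs of $G$ leaving $w$ lies in exactly one $F_i$. If $G$ has a loop at $w$, discard the factor containing it. In either case, exactly $\deg_D^+(w)\ge\delta^\pm(D)$ factors remain. It suffices to turn these into arc-disjoint Hamilton cycles of $G$, since a Hamilton cycle contains no loop.

Let $F$ be a remaining factor and $C^*$ a longest cycle of $F$. By Lemma 6(a), $|C^*|\ge n/(3L)>3L\ell m$. Each other cycle $C$ of $F$ gives a *task*, which is to insert $C$ into $C^*$. We equip the task with:

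- a *root* $x_0$, chosen uniformly from $C\setminus\{w\}$, independently for different tasks;
- $\ell$ disjoint consecutive blocks $I_1,\dots,I_\ell$, in this order along $C^*$.

The bound on $|C^*|$ lets us choose the blocks of all tasks of $F$ to be disjoint and to avoid $w$. We do so by a fixed rule. Over all factors there are $N\le3dL$ tasks.

The number of tasks with $v\in\{x_0,F(x_0)\}$ is a sum of independent indicators. By Lemma 5 its mean is at most $\sum_i4/|C_i(v)|\le12L\log d=o(K)$. So by Bernstein's inequality, whp
$$\text{every vertex lies in }\{x_0,F(x_0)\}\text{ for at most }K\text{ tasks.}\tag{4}$$

A *patch* for a task is a set of $\ell+1$ ordered pairs
$$P=\{(x_0,F(x_1)),\ (x_1,F(x_2)),\ \dots,\ (x_{\ell-1},F(x_\ell)),\ (x_\ell,F(x_0))\},$$
where $x_j\in I_j$ for $1\le j\le\ell$. We call these pairs arcs whether or not they lie in $G$. None of them has tail $w$. Each task has $m^\ell$ patches, and patches of different tasks count as different objects. To *apply* $P$, delete the arcs $(x_j,F(x_j))$, $0\le j\le\ell$, from $F$ and add $P$.

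**Lemma 7.** *Applying one patch for each task of $F$ turns $F$ into a Hamilton cycle.*

*Proof.* Consider one task, with cycle $C$. Let $Q_0$ be the path around $C$ from $F(x_0)$ to $x_0$. For $1\le j<\ell$, let $Q_j$ be the path along $C^*$ from $F(x_j)$ to $x_{j+1}$. These paths may be single vertices.

The patch joins the end of $Q_j$ to the start of $Q_{j+2}$ for $1\le j\le\ell-3$. Its other four arcs join $x_1$ to $Q_2$, $Q_{\ell-1}$ to $Q_0$, $Q_0$ to $Q_1$, and $Q_{\ell-2}$ to $F(x_\ell)$. As $\ell$ is odd, the segment $x_1\,Q_1Q_2\cdots Q_{\ell-1}\,F(x_\ell)$ of $C^*$ is replaced by the path
$$x_1\ \ Q_2Q_4\cdots Q_{\ell-1}\ \ Q_0\ \ Q_1Q_3\cdots Q_{\ell-2}\ \ F(x_\ell).$$
This path has the same ends, and it covers the old segment together with $C$. Different tasks alter arc-disjoint segments of $C^*$, so all the replacements can be made together. ∎

We need two counts. The first shows that many patches avoid all arcs already in use. The second limits how patches overlap.

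**Lemma 8.** *There is a constant $c=c(\varepsilon)>0$ such that whp every task has at least $cm^\ell$ patches containing no arc of $G$.*

*Proof.* Choose $x_1,\dots,x_{\ell-2}$ in turn so that $(x_{j-1},F(x_j))\notin G$. By Lemma 6(b) there are at least $(1-\beta)m$ choices each time, and the sets
$$A=\{x\in I_{\ell-1}:(x_{\ell-2},F(x))\notin G\},\qquad A'=\{x\in I_\ell:(x,F(x_0))\notin G\}$$
both have size at least $(1-\beta)m=n^{1-o(1)}$. By Lemma 2(b), $G$ has at most $p|A||A'|+3n^{3/2}\le\beta|A||A'|$ arcs from $A$ to $F(A')$. So at least $(1-\beta)^3m^2$ pairs $(x_{\ell-1},x_\ell)$ complete a patch avoiding $G$.

This gives at least $(1-\beta)^{\ell+1}m^\ell$ patches. Finally, $(1-\beta)^{\ell+1}$ is bounded away from zero, since $\beta\le1-\varepsilon/2$ and $\beta\ell=O(1)$ by (3). ∎

**Lemma 9.** *Assume (4). Counting over all tasks, a set $J$ of $j$ arcs lies in at most $3jKm^{\ell-j}$ patches if $1\le j\le\ell$, and in at most $(\ell+1)K$ patches if $j=\ell+1$.*

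*Proof.* Fix a task that has a patch containing $J$. The tail of an arc of $J$ determines its position $(x_i,F(x_{i+1}))$ in the patch, with indices modulo $\ell+1$. The arc then determines $x_i$ and $x_{i+1}$. Any $j\le\ell$ edges of an $(\ell+1)$-cycle touch at least $j+1$ vertices. So for $j\le\ell$, the set $J$ determines at least $j+1$ of $x_0,\dots,x_\ell$.

If $x_0$ is among them, the task has at most $m^{\ell-j}$ patches containing $J$. In that case $x_0$ or $F(x_0)$ is an end of an arc of $J$, which by (4) happens for at most $2jK$ tasks. Every other task has at most $m^{\ell-j-1}$ such patches, and $N\le Km$ by (3). The total is at most $(2j+1)Km^{\ell-j}$.

If $j=\ell+1$, each task has at most one patch containing $J$, and its root must be one of the $\ell+1$ tails. Apply (4) again. ∎

## 5. Choosing disjoint patches

Regard $R_1,\dots,R_h$ as sets of arcs, using $\pi$. Let $G_0$ be the set of arcs coming from $B^*$, and let $G_s=G_0\cup R_1\cup\dots\cup R_s$. Then $G_0$ contains all the factors, and $G_h=G$.

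First reveal only $B_0$, the edges of $R_1,\dots,R_h$ at $w$, the bijection $\pi$ and the roots. These determine the tasks. They give no information about the arcs of $R_1,\dots,R_h$ whose tail is not $w$.

Let $\mathcal E_s$ be the event that the tasks have been constructed as above, (4) holds, and every task has at least $cm^\ell$ patches disjoint from $G_s$. Then $\mathcal E_0\supseteq\dots\supseteq\mathcal E_h$, and we have shown that $\mathcal E_h$ holds whp. Whether $\mathcal E_s$ holds is known once $R_1,\dots,R_s$ have also been revealed.

Initially all tasks are *open*. We run $h$ rounds, using the probability
$$\rho=\frac1{4m^\ell q^{\ell+1}}=\frac{m}{4\lambda^{\ell+1}}\le\frac1{4\lambda}.$$

> **Round $s$.** A *candidate* is a patch of an open task that is disjoint from $G_{s-1}$. Reveal $R_s$, and mark each candidate independently with probability $\rho$. A candidate is *active* if it is marked and contained in $R_s$. Two candidates *conflict* if they share an arc or belong to the same task. Accept every active candidate that conflicts with no other active candidate, and close its task.

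Accepted patches lie in $G$. They are disjoint from one another and from all the factors. By Lemma 7, it remains to show that whp every task is closed.

Condition on any history before round $s$ for which $\mathcal E_{s-1}$ holds. A candidate $P$ is active with probability $\rho q^{\ell+1}=1/(4m^\ell)$. Given that $P$ is active, another candidate sharing exactly $j$ arcs with $P$ is active with probability $\rho q^{\ell+1-j}=q^{-j}/(4m^\ell)$.

We bound the conditional expected number of active candidates conflicting with $P$. Those sharing no arc with $P$ belong to its task, so they contribute at most $1/4$. For the rest, apply Lemma 9 to the subsets of $P$. The total is at most
$$\frac14+\sum_{j=1}^{\ell}jK\Big(\frac{\ell+1}{\lambda}\Big)^j+(\ell+1)K\rho=\frac14+O\Big(\frac{\ell K}{\lambda}\Big)\le\frac12,$$
by (3). By Markov's inequality, $P$ is therefore accepted with probability at least $1/(8m^\ell)$.

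An open task has at least $cm^\ell$ candidates, and at most one of them is accepted. So it is closed in this round with probability at least $c/8$. Writing $N_s$ for the number of tasks open after round $s$, we obtain
$$\mathbb E[N_s\mathbf 1_{\mathcal E_s}]\le\mathbb E[N_s\mathbf 1_{\mathcal E_{s-1}}]\le(1-c/8)\,\mathbb E[N_{s-1}\mathbf 1_{\mathcal E_{s-1}}].$$
Since $N_0\le3dL\le d^2$ and $h\ge\log^2d$,
$$\mathbb P(\mathcal E_h\text{ holds and }N_h>0)\le d^2(1-c/8)^h=o(1).$$
This proves Theorem 1 for $p\le1-\varepsilon$. ∎

## 6. The range near $p=1$

Taking $\varepsilon=1/3$ above, it remains to treat $p\ge2/3$. We use the following result of Kühn and Osthus ([11]; see also [12, Theorem 1.7]).

> For every $\eta>0$ and all sufficiently large $n$, every $n$-vertex digraph in which all in- and out-degrees equal $k\ge(1/2+\eta)n$ decomposes into $k$ Hamilton cycles.

Let $D=D_{n,p}$ and $k=\delta^\pm(D)$. Whp $k\ge0.6n$, so it suffices to find a $k$-regular spanning subdigraph. For this we check (1) for all $A,A'\subseteq V(D)$, where $e(A,A')$ now counts arcs from $A$ to $A'$.

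If $|A|\le k$, then $e(A,A')\ge k|A|-|A|(n-|A'|)$, which gives (1). The case $|A'|\le k$ is symmetric. So assume $|A|,|A'|>k$, and put $\sigma=\sqrt{n(1-p)}$.

**Case $\sigma^2\ge1/2$.** Each $e(A,A')$ has mean at least $p|A||A'|-n$ and variance at most $n\sigma^2$. Apply Bernstein's inequality with $t=4\sigma n$ and a union bound over the $4^n$ pairs. Since $|A||A'|\ge n^2/3$, whp all the pairs under consideration satisfy
$$e(A,A')\ge p|A||A'|-6\sigma n\ge(np-18\sigma)|A||A'|/n.$$
The numbers of missing out-arcs at the vertices are independent $\mathrm{Bin}(n-1,1-p)$ variables. Each exceeds $\sigma^2+18\sigma$ with probability bounded away from zero: along subsequences, use the Poisson limit if $\sigma$ converges and the normal limit if $\sigma\to\infty$. So whp $k\le np-18\sigma$, and (1) follows.

**Case $\sigma^2<1/2$.** Whp $k\ge0.9n$ and at most $0.6n$ arcs are missing from $D$. If none is missing, $D$ is already regular. Otherwise $k\le n-2$. Put $r=|A|+|A'|-n\ge0.8n$. The complete digraph satisfies (1) with $n-1$ in place of $k$, so in $D$ we have
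$$e(A,A')\ge(n-1)r-0.6n\ge(n-2)r\ge kr.$$

This completes the proof of Theorem 1. ∎

**Remark.** The proof of Lemma 5 applies to any fixed family of at most $d$ edge-disjoint perfect matchings. It therefore also sharpens the corresponding estimate in the covering theorem of Ferber, Sales and Shurman [8], which rests on the same third-moment calculation as [6].
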